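# Incorrigible representations without L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris showed that, over a local field of positive characteristic, a supercuspidal representation of $GL_n$, or a pure supercuspidal representation of a split classical group, ceases to be supercuspidal after a suitable solvable base change. We give a proof that uses no L-functions, no classification of supercuspidal representations and no theory of weights. It works for every reductive group in every positive characteristic, so it also proves Harris's general conjecture. The key point is that a harmonic function on an affine building is freely determined by its values on the big Birkhoff cell.

## 1. Introduction

Let $F$ be a local field of characteristic $p$, with residue field $k$ of order $q$. Fix $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Let $G$ be a connected reductive $F$-group. Genestier and Lafforgue attach a semisimple parameter $\varphi_\pi:W_F\to{}^LG$ to each irreducible smooth representation $\pi$ of $G(F)$. We use the finite form of the L-group.

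Following Harris [H], call $\pi$ *pure* if the Frobenius eigenvalues of $\varphi_\pi$ in a faithful representation are Weil numbers of a single weight. We use only the consequence that all eigenvalues of $\varphi_\pi(W_F)$ on $\operatorname{Lie}\widehat G$ have absolute value $1$.

Let $F'/F$ be finite separable. A representation $\pi'$ of $G(F')$ is a *base change* of $\pi$ if it is obtained by a chain of steps $\Pi_v\rightsquigarrow\Pi'_w$ of the following kind:

- $K'/K$ is a finite separable extension of global function fields, and $w\mid v$;
- $\Pi$ and $\Pi'$ are cuspidal automorphic representations, over $K$ and $K'$, of a reductive $K$-group that localizes to $G$ at $v$;
- almost all Satake parameters of $\Pi'$ are the restrictions of those of $\Pi$.

For $GL_n$ we also allow isobaric sums of cuspidal representations. This covers the notions of base change in [H, §§2, 4].

**Theorem 1.** *Suppose $G$ is not a torus, and let $\pi$ be a supercuspidal representation of $G(F)$. Assume that $\pi$ is pure or that $G=GL_n$. There is a tower $F=F_0\subset\dots\subset F_m=F'$ of cyclic extensions of prime degree such that every base change of $\pi$ to $F'$ has an Iwahori-fixed vector and is not supercuspidal.*

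In Harris's terminology, $\pi$ is not *incorrigible*. Theorem 1 contains both main results of [H]: Theorem 2.6 (for $GL_n$, without purity) and Theorem 5.1 (for classical groups). It also contains Conjectures 4.4 and 4.5 there. Tori must be excluded, since all their characters are supercuspidal. The hypotheses in [H] on the existence of base change play no role, because the theorem applies to whichever base changes exist.

We deduce Theorem 1 from a statement about parameters.

**Theorem 2.**

**(A)** *Let $G$ be split and not a torus, and let $\pi$ be supercuspidal. If $\varphi_\pi$ is unramified, then $q$ is an eigenvalue of $\varphi_\pi(\mathrm{Frob})$ on $\operatorname{Lie}\widehat G$.*

**(B)** *For $n\ge2$, every supercuspidal representation of $GL_n(F)$ has a ramified parameter.*

### Earlier work

For $GL_n$ the result is due to Henniart [He], who derived it from his numerical correspondence. Scholze [Sc] gave a geometric proof for $p$-adic fields. There are three approaches based on the parameters $\varphi_\pi$.

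1. Harris [H] globalizes $\pi$ using [GLo]. He then compares the functional equations of an automorphic and a Galois L-function, using stability of $\gamma$-factors on both sides. For $GL_n$ this needs Godement–Jacquet theory. For classical groups it needs the doubling method and an analysis of its local poles, which he assumes over function fields. Kakuhama [K] later constructed the doubling $\gamma$-factors for odd $p$.

2. Gan, Harris and Sawin [GHS] prove, for unramified groups and $q>5$, that a pure supercuspidal has a ramified parameter *provided it is compactly induced* from an open compact-mod-centre subgroup. They use Poincaré series on $\mathbb P^1$ and Deligne's Weil II. Reaching all supercuspidals then requires an exhaustion theorem. These are available for $GL_n$ [BK], for classical groups with $p$ odd [St], and for tame groups with $p$ prime to the order of the Weyl group [F].

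3. Under that last hypothesis, Cotner and Feng [CF] obtain much more: they compute the parameter on inertia, using Yu's construction and modular functoriality.

### What is new

The analytic theory in the first approach, and the classification of supercuspidals in the other two, are replaced by an elementary lemma on harmonic functions (Lemma 3). Together with the Schneider–Stuhler resolution, a general fact about all irreducible representations, it gives an exact multiplicity formula (Proposition 4). This places *every* supercuspidal in a cusp form on $\mathbb P^1$ with only two other ramified places, both tame. The rest is linear algebra with three monodromy matrices.

The proof in the pure case is the same for all groups and all $p$ and $q$. The paragraphs marked (B) serve only to remove purity for $GL_n$. For that group Harris's argument is also short once its analytic inputs are granted, and the gain lies in not needing them.

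The idea of using the tame fundamental group of the punctured line comes from [GHS]. Prescribing a Steinberg component to obtain a simple multiplicity formula follows Gross [Gr], who uses the trace formula. Lemma 3 is a twin-building version of the Solomon–Tits basis, and [T] has a related statement in rank one. Step 2 of Proposition 4 is the Euler–Poincaré function of [SS].

## 2. Quoted results and reductions

Besides standard structure theory and representation theory, we use the following.

**(R1) Parameters** ([L], [GL, Théorème 0.1], and their versions for nonsplit groups). A cuspidal automorphic representation $\Pi$ with central character of finite order has a continuous semisimple Galois parameter $\sigma$. It is unramified almost everywhere and, for split groups, at every $v$ where $\Pi_v^{G(\mathcal O_v)}\neq0$. For every $v$, the semisimplification of $\sigma|_{W_{K_v}}$ is $\varphi_{\Pi_v}$. By twisting, this extends to all central characters, with $\sigma$ defined on the global Weil group.

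The map $\pi\mapsto\varphi_\pi$ is class field theory for split tori. It is compatible with normalized parabolic induction, and with pullback along homomorphisms of split groups with normal image. In particular it is compatible with Satake parameters, central characters and twists.

**(R2) Iwahori subgroups** [B, MP]. An irreducible representation of a split group has an Iwahori-fixed vector if and only if it is a subquotient of an unramified principal series. If it has a vector fixed by a pro-$p$ Iwahori subgroup, it is a subquotient of a principal series induced from a tame character. If it has a nonzero Iwahori-fixed vector whose average over every strictly larger parahoric subgroup is zero, it is an unramified twist of the Steinberg representation.

**(R3) Resolutions** [SS, Theorem II.3.1]. Let $\pi$ be an irreducible representation of a split semisimple group of rank $r$. There is an equivariant exact sequence
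$$0\to C_r\to\dots\to C_0\to\pi\to0,\qquad C_i=\bigoplus_{\dim x=i}\pi^{K_x}.$$
Here $x$ runs over the facets of the building, each with a chosen orientation, and $K_x$ is a suitable compact open normal subgroup of the stabilizer of $x$.

**(R4) Tame covers** [SGA1, XIII, 2.12]. The tame fundamental group of $\mathbb P^1_{\bar k}\smallsetminus\{0,1,\infty\}$ is topologically generated by generators $\gamma_0,\gamma_1,\gamma_\infty$ of inertia groups at the three points, with $\gamma_0\gamma_1\gamma_\infty=1$.

**(R5) For (B) only** ([Sh], [Z, Theorem 9.7]). The local components of a cuspidal automorphic representation of $GL_n$ are generic. An irreducible generic representation is parabolically induced from generalized Steinberg representations whose segments are pairwise unlinked. Two segments are *linked* if their union is a segment different from both.

### Theorem 2 implies Theorem 1

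Since $\varphi_\pi$ is semisimple, Grothendieck's monodromy theorem shows that it has finite image on inertia. Choose a finite Galois extension $F'/F$ that splits $G$ and over which $\varphi_\pi$ is unramified. Its Galois group is solvable, which gives the tower.

Consider one step $\Pi_v\rightsquigarrow\Pi'_w$. By Chebotarev's theorem and (R1), for every algebraic representation $\rho$ of the L-group,
$$\rho\circ\varphi_{\Pi'_w}\cong\rho\circ\varphi_{\Pi_v}|_{W_{K'_w}}.$$
(For isobaric sums, use the direct sum of the global parameters.) Take $\rho$ first faithful and then adjoint. We find that every base change $\pi'$ of $\pi$ to $F'$ has an unramified parameter. If $\pi$ is pure, the adjoint eigenvalues of this parameter have absolute value $1$.

Now apply Theorem 2 to the supercuspidal support of $\pi'$. In the pure case use (A), and for $GL_n$ use (B) on each block. The supporting Levi subgroup must be a split maximal torus. The supporting character is unramified by class field theory. So $\pi'$ is not supercuspidal, and it has an Iwahori-fixed vector by (R2). ∎

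### Two cases

In (A), let $G'\to G$ be the simply connected cover of an almost simple factor of the derived group. The pullback of $\pi$ to $G'(F)$ is a sum of supercuspidals, and $\operatorname{Lie}\widehat{G'}$ is a quotient of $\operatorname{Lie}\widehat G$. By (R1), it suffices to treat $G'$.

In (B), a counterexample would have unramified central character. An unramified twist of it would then descend to $PGL_n$.

So from now on $G$ is a split $k$-group, with split maximal torus $T$ and Borel subgroup $TU$. We fix a subgroup $H\subset G(k)$, and are in one of two cases:

- **(A)** $G$ is almost simple and simply connected, and $H=U(k)$.
- **(B)** $G=PGL_n$ with $n\ge 2$, and $H$ is the stabilizer of a line in $k^n$.

## 3. Harmonic functions

Let $K=k(t)$ and identify $F$ with $K_0=k((t))$. For $v=0,\infty$, let $G_v\subset G(K_v)$ be the subgroup generated by the parahoric subgroups. In case (A) it is $G(K_v)$. In case (B) it is the image of the matrices with unit determinant. Put
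$$\Lambda=G(k[t,t^{-1}])\cap G_0=G(k[t,t^{-1}])\cap G_\infty .$$

An affine root $a=(\alpha,m)$ has a root group $X_a=\{x_\alpha(ct^m):c\in k\}\subset\Lambda$. It is positive if $m>0$, or if $m=0$ and $\alpha>0$. Let $S$ be the set of simple affine roots, and $W$ the affine Weyl group, with length function $l$. Put
$$U^+=\langle X_a:a>0\rangle,\qquad B^-=\langle T(k),X_a:a<0\rangle,$$
and for $J\subsetneq S$ put $L_J=\langle T(k),X_{\pm a}:a\in J\rangle$. Let $P_J\subset G_0$ be the standard parahoric subgroup of type $J$.

We use the standard decompositions below; see [A, §3] and [AB, Chapter 8]. Those for $PGL_n$ follow from those for $SL_n$ by adjoining $T(k)$.

- We have $B^-=\Lambda\cap I_\infty$ for an Iwahori subgroup $I_\infty\subset G_\infty$. Moreover $G_\infty=\Lambda I_\infty$ and $G_0=\Lambda P_\emptyset$.
- (Birkhoff) We have $\Lambda=\bigsqcup_{w\in W}U^+wB^-$, and $U^+\cap wB^-w^{-1}$ has order $q^{l(w)}$.
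- (Levi) The finite group $L_J$ maps isomorphically onto the reductive quotient of $P_J$. Let $U_J$ be the intersection of $\Lambda$ with the pro-$p$ radical of $P_J$. Then
$$\Gamma_J:=\Lambda\cap P_J=U_J\rtimes L_J,\qquad U^+=U_J\rtimes(U^+\cap L_J).$$

The chambers of the building at $\infty$ form the set $G_\infty/I_\infty=\Lambda/B^-$. A *panel* is a set of $q+1$ chambers of the form $\gamma L_{\{a\}}B^-/B^-$, with $\gamma\in\Lambda$ and $a\in S$. A complex function on chambers is *harmonic* if its sum over every panel is zero. Let $\mathrm{Har}$ be the $\Lambda$-module of all harmonic functions, with no condition on support.

The harmonic functions on the finite set $L_JB^-/B^-$ form the Steinberg representation $\mathrm{St}_J$ of $L_J$. Classically, restriction to the big cell identifies $\mathrm{St}_J$ with the functions on $U^+\cap L_J$. The character of $\mathrm{St}_J$ vanishes on elements of order divisible by $p$.

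**Lemma 3.**

(a) *The map $h\mapsto(u\mapsto h(uB^-))$ is a bijection from $\mathrm{Har}$ onto the space of all functions on $U^+$.*

(b) *As a $\Gamma_J$-module, $\mathrm{Har}\cong\operatorname{Ind}_{L_J}^{\Gamma_J}\mathrm{St}_J$, where the induction has no support condition.*

*Proof.* (a) Put $c_w=wB^-$. Each chamber lies in $U^+c_w$ for a unique $w$. Call $l(w)$ its height.

Let $s$ be the reflection in $a\in S$, and suppose $l(ws)>l(w)$, that is, $wa>0$. The panel of type $a$ through $c_{ws}$ is
$$\{c_{ws}\}\cup X_{wa}c_w,\qquad\text{with } X_{wa}\subset U^+.$$
Translating by $U^+$, we see that each chamber of positive height lies in a panel whose other chambers are all lower. By induction, a harmonic function is determined by its values in height $0$. This proves injectivity.

Define $h_0(c_w)=(-1)^{l(w)}$, and let $h_0$ vanish on all other chambers. A panel meets $\{c_w:w\in W\}$ either not at all or in a pair $\{c_w,c_{ws}\}$, so $h_0$ is harmonic. Given a function $f$ on $U^+$, put
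$$h(c)=\sum_{u\in U^+}f(u)\,h_0(u^{-1}c).$$
For $c\in U^+c_w$, only the $q^{l(w)}$ elements $u$ with $uc_w=c$ contribute. So $h$ is well defined and harmonic, and $h(uB^-)=f(u)$.

(b) Restriction of functions is an $L_J$-map $\mathrm{Har}\to\mathrm{St}_J$. It induces a $\Gamma_J$-map $\mathrm{Har}\to\operatorname{Ind}_{L_J}^{\Gamma_J}\mathrm{St}_J$. The target is the space of functions $U_J\to\mathrm{St}_J$, that is, of functions on $U_J\times(U^+\cap L_J)$. In these terms the map sends $h$ to $(u,u')\mapsto h(u^{-1}u'B^-)$. It is bijective by (a) and the Levi decomposition of $U^+$. ∎

## 4. Globalization

Let $\pi$ be an irreducible supercuspidal representation of $G(K_0)$. Normalize Haar measure on $G_0$ so that the pro-$p$ radical of $P_\emptyset$ has volume $1$. Then $\operatorname{vol}P_J=|L_J|/\dim\mathrm{St}_J$.

Let $d>0$ be the sum of the formal degrees of the finitely many irreducible summands of $\pi|_{G_0}$. Write $\gamma(1)\in G(k)$ for the value of $\gamma\in\Lambda$ at $t=1$, and put $\Lambda_H=\{\gamma\in\Lambda:\gamma(1)\in H\}$.

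**Proposition 4.** $\ \dim\operatorname{Hom}_{\Lambda_H}(\pi,\mathrm{Har})=[G(k):H]\cdot d.$

*Proof.* **Step 1: a character formula.** Let $\Lambda$ act on $\tau=\mathbb C[G(k)/H]$ through the surjection $\gamma\mapsto\gamma(1)$. Let $M$ be the $G_0$-module of functions $\Phi:G_0\to\mathrm{Har}\otimes\tau$ that are right invariant under some open subgroup and satisfy $\Phi(\gamma g)=\gamma\Phi(g)$ for $\gamma\in\Lambda$. Frobenius reciprocity gives
$$\operatorname{Hom}_{\Lambda_H}(\pi,\mathrm{Har})=\operatorname{Hom}_\Lambda(\pi,\mathrm{Har}\otimes\tau)=\operatorname{Hom}_{G_0}(\pi,M).$$

Since $G_0=\Lambda P_J$, Lemma 3(b) and transitivity of induction identify $M|_{P_J}$ with the locally constant functions in $\operatorname{Ind}_{L_J}^{P_J}(\mathrm{St}_J\otimes\tau)$. Hence $M$ is admissible. For a test function $f$ supported in $P_J$, the formula for an induced character reads
$$\operatorname{tr}(f\mid M)=\frac1{|L_J|}\sum_{s\in L_J}\operatorname{tr}(s\mid\mathrm{St}_J)\operatorname{tr}(s\mid\tau)\int_{P_J}f(x^{-1}sx)\,dx.\tag{1}$$

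The term $s=1$ equals $(\dim\tau)f(1)$, for every $J$. Define a conjugation-invariant distribution on $G_0$ by
$$D(f)=\operatorname{tr}(f\mid M)-(\dim\tau)f(1).$$
The other terms of (1) vanish unless $s$ lies in the finite set
$$\Sigma=\Big\{s\in\bigcup_JL_J:\ s\ne1,\ s\text{ has order prime to }p,\ s(1)\text{ has a fixed point on }G(k)/H\Big\}.$$

**Step 2: passing to parahoric subgroups.** Let $\mathcal H=C_c^\infty(G_0)$. By Schur orthogonality, $\pi|_{G_0}\cong\bigoplus_i\mathcal He_i$. Here each idempotent $e_i$ is the complex conjugate of a matrix coefficient, and $e_i(1)$ is the formal degree of the $i$-th summand. Put $e=\sum e_i$. Then $e(1)=d$ and
$$\dim\operatorname{Hom}_{G_0}(\pi,M)=\operatorname{tr}(e\mid M)=(\dim\tau)\,d+D(e).$$
It remains to show that $D(e)=0$.

As a $G_0$-module, each $C_i$ in (R3) is a finite sum of modules compactly induced from finite-dimensional representations of the groups $P_J$. So it is a finite sum of modules $\mathcal He'$, with $e'$ an idempotent supported in some $P_J$. All terms of the sequence, including $\pi$, are projective. The sequence therefore splits:
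$$\pi\oplus\bigoplus_{i\text{ odd}}C_i\cong\bigoplus_{i\text{ even}}C_i .$$

This isomorphism and its inverse are given by matrices $A$ and $B$ over $\mathcal H$. The products $AB$ and $BA$ are the diagonal matrices formed by the idempotents of the two sides. Every invariant distribution $\theta$ satisfies $\theta(\operatorname{tr}AB)=\theta(\operatorname{tr}BA)$. Taking the alternating sum of the idempotents $e'$, we obtain $f=\sum_Jf_J$, with $f_J$ supported in $P_J$, such that
$$\theta(e)=\theta(f)\quad\text{for every invariant distribution }\theta.\tag{2}$$
So it suffices to show that $D(f)=0$.

**Step 3: the remaining terms vanish.** If a matrix over $k[t,t^{-1}]$ has finite order, the coefficients of its characteristic polynomial are algebraic over $k$, hence constant. So that polynomial is unchanged by setting $t=1$.

**(A)** If $s\in\Sigma$, then $s(1)$ is unipotent. Applying the preceding remark in a faithful representation shows that $s$ is unipotent. As $s$ has order prime to $p$, it equals $1$, a contradiction. Thus $\Sigma$ is empty, and $D(f)=0$ by (1).

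**(B)** Let $\Omega$ be the union of the conjugates of the $P_J$. This open invariant set contains the support of $f$. By (1) and invariance, $D|_\Omega$ is supported on the conjugacy classes that meet $\Sigma$. These finitely many classes are semisimple, hence closed. So $D|_\Omega$ is a linear combination of their orbital integrals $O_s$. By (2), $O_s(f)=O_s(e)$. We check that $O_s(e)=0$, which is a case of the Selberg principle.

Lift $s\in\Sigma$ to a matrix $\tilde s$ over $k[t,t^{-1}]$ with determinant in $k^\times$. It is not scalar, and it has finite order prime to $p$. Since $s(1)$ fixes a line, $\tilde s$ has an eigenvalue $c\in k$. The decomposition
$$F^n=\ker(\tilde s-c)\oplus\operatorname{im}(\tilde s-c)$$
defines a proper parabolic subgroup $QN$. Its Levi factor $Q$ contains $s$ and the connected centralizer of $s$, and $\operatorname{Ad}(s)-1$ is invertible on the vector group $N$.

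By the Iwasawa decomposition, $O_s(e)$ is an integral of expressions
$$\int_Ne(\kappa^{-1}u^{-1}s'u\kappa)\,du=\text{const}\cdot\int_Ne(\kappa^{-1}s'u\kappa)\,du,$$
where $\kappa\in G(k[[t]])$ and $s'$ is $Q$-conjugate to $s$. These vanish because $\pi$ is supercuspidal. ∎

**Corollary 5.** *There is a cuspidal automorphic representation $\Pi$ of $G(\mathbb A_K)$ such that:*

- $\Pi_0\cong\pi$;
- $\Pi_\infty$ *is an unramified twist of the Steinberg representation;*
- $\Pi_1$ *has a nonzero vector fixed by the preimage $\widetilde H\subset G(\mathcal O_1)$ of $H$;*
- $\Pi_v$ *has a nonzero $G(\mathcal O_v)$-fixed vector at every other place $v$.*

*Proof.* By Proposition 4 there is a nonzero $\Lambda_H$-map $\lambda:\pi\to\mathrm{Har}$. Put
$$\mathcal K=\widetilde H\times\prod_{v\ne0,1,\infty}G(\mathcal O_v),\qquad\mathcal G=G(K_0)\times G_\infty\times\mathcal K.$$
Then $\mathcal G$ is an open subgroup of $G(\mathbb A_K)$, and $G(K)\cap\mathcal G=\Lambda_H$. So for $x\in\pi$ we may define a smooth function on $G(K)\backslash G(\mathbb A_K)$ by
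$$\phi_x\big(\gamma\cdot(g_0,g_\infty,\kappa)\big)=\lambda(g_0x)(g_\infty I_\infty)$$
on $G(K)\mathcal G$, and by $0$ elsewhere. The map $x\mapsto\phi_x$ is nonzero and $G(K_0)$-equivariant.

Consider the constant term of $\phi_x$ along a proper parabolic subgroup, evaluated at a fixed point. As a linear form in $x$ it factors through a proper Jacquet module of $\pi$, so it vanishes. Hence $\phi_x$ is cuspidal.

The smooth cuspidal functions form a direct sum of irreducible representations, by [Ha]. Let $\Pi$ be a summand in which some $\phi_x$ has nonzero projection. Then $\Pi_0\cong\pi$. The projection is fixed by $I_\infty\times\mathcal K$. By harmonicity, its average over each parahoric subgroup strictly containing $I_\infty$ is zero. Now apply (R2). ∎

## 5. Proof of Theorem 2

Suppose $\varphi_\pi$ is unramified. Take $\Pi$ as in Corollary 5, with parameter $\sigma$. Let $V$ be the adjoint representation of $\widehat G$ in case (A), and the standard representation of $\widehat G=SL_n$ in case (B). Both are faithful. Through $\sigma$, the space $V$ is a semisimple Galois representation, unramified outside $0,1,\infty$.

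By (R1) and (R2), the local semisimplifications of $V$ are unramified at $0$ and $\infty$, and tame at $1$. So wild inertia acts unipotently at all three places. Being pro-$p$, it has finite image, and therefore acts trivially.

Let $g_v\in GL(V)$ be the image of the generator $\gamma_v$ of (R4). We have the following facts.

1. The elements $g_0$ and $g_\infty$ are unipotent, and $g_0g_1g_\infty=1$.
2. The $g_v$ topologically generate the image of the geometric fundamental group. That group is normal in the arithmetic fundamental group, so it acts semisimply.
3. If $g_v$ is unipotent and $\mathrm{Fr}_v$ is an arithmetic Frobenius at $v$, the tame relation gives
$$\sigma(\mathrm{Fr}_v)\,(\log g_v)\,\sigma(\mathrm{Fr}_v)^{-1}=q\log g_v.\tag{3}$$

Finally, $\Pi_\infty$ has the same supercuspidal support as an unramified one-dimensional representation. So its parameter sends Frobenius to a central element times $q^{\pm\rho}$, where $\rho$ is half the sum of the positive coroots of $\widehat G$.

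### Case (A)

If $g_0\ne1$, then $\log g_0$ is a nonzero element of $\operatorname{Lie}\widehat G$. By (3) it is an eigenvector of $\sigma(\mathrm{Fr}_0)$ with eigenvalue $q$.

If $g_0=1$, the geometric monodromy group is topologically generated by the unipotent element $g_\infty$. It acts semisimply, so it is trivial. Thus $\sigma$ factors through $\operatorname{Gal}(\bar k/k)$, and $\sigma(\mathrm{Fr}_0)=\sigma(\mathrm{Fr}_\infty)$. The latter has $q$ as an adjoint eigenvalue, because $q^{\pm\rho}$ does.

In both cases $q$ is an adjoint eigenvalue of $\sigma(\mathrm{Fr}_0)$, hence of $\varphi_\pi(\mathrm{Frob})$ by (R1). This proves (A). ∎

### Case (B)

Here $\Pi_1$ has an Iwahori-fixed vector, so $g_1$ is unipotent too.

*First, $g_1-1$ has rank at most one.* By (R2) and (R5), $\Pi_1$ is induced from unramified twists of Steinberg representations of groups $GL_{n_i}$. Its invariants under the first congruence subgroup form the representation of $GL_n(k)$ parabolically induced from the finite Steinberg representations of the $GL_{n_i}(k)$.

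This representation has an $H$-fixed vector. By Mackey's formula, there is an index $i$ such that the inducing representation has a vector fixed by $\prod_{j\ne i}GL_{n_j}(k)$ and by a line stabilizer in $GL_{n_i}(k)$. A finite Steinberg representation has no nonzero vector fixed by a parabolic subgroup larger than a Borel subgroup. Hence $n_i\le2$, and $n_j=1$ for $j\ne i$.

The eigenvalues of $\sigma(\mathrm{Fr}_1)$ therefore form pairwise unlinked segments, all singletons except at most one pair $\{b,qb\}$. If there is no such pair, no two eigenvalues have ratio $q$, so $\log g_1=0$ by (3).

If there is such a pair, then $b$ and $qb$ are the only eigenvalues with ratio $q$. They cannot both recur as singletons, so one of them has multiplicity one. By (3), $\log g_1$ maps the generalized $b$-eigenspace to the generalized $qb$-eigenspace and kills the others. Its rank is thus at most one, and so is that of $g_1-1$.

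*Second, the geometric monodromy is trivial.* This is the classical reducibility criterion for hypergeometric groups (compare [BH]). Work on an irreducible summand of $V$ for the geometric monodromy group. The operators $X=g_0-1$ and $Y=g_\infty^{-1}-1$ are nilpotent, and $Y-X=g_0(g_1-1)$ has rank at most one.

Choose $x\ne0$ with $Xx=0$. If $Yx\ne0$, then $Yx$ spans the image of $Y-X$, so $\operatorname{im}X\subset\operatorname{im}Y$. Then $\operatorname{im}Y$ is a nonzero proper invariant subspace, which is impossible. So $Yx=0$, the vector $x$ is fixed, and the summand is trivial.

Thus $\sigma$ factors through $\operatorname{Gal}(\bar k/k)$. At any place $v\ne0,1,\infty$ we get $\sigma(\mathrm{Fr}_v)=\sigma(\mathrm{Fr}_\infty)^{\deg v}$, which is conjugate to a central element times $q_v^{\pm\rho}$. This is the Satake parameter of a one-dimensional representation. So $\Pi_v$ is one-dimensional. Since $n\ge2$, it is not generic, contradicting (R5). This proves (B), and completes the proofs of Theorems 1 and 2. ∎
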